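# A nearly uniformly most powerful combination of p-values, and adaptive error exponents for sparse mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one explicit test for combining $n$ independent p-values, the likelihood ratio test against decreasing densities, nearly dominates every monotone symmetric test on every data set. At level $e^{-a}$ it rejects whenever any such test of level $e^{-a-CR}$ rejects, where $R\asymp\log n+(\log n)^{2/3}a^{1/3}+a^{1/2}$. This order of $R$ is optimal. Consequently, a statistic that knows neither the sparsity nor the signal distribution attains the whole oracle trade-off of error exponents for every sparse mixture with monotone likelihood ratio, provided the oracle exponent is much larger than $\log n$. That condition cannot be weakened. We also find the previously unknown Gaussian exponents, and show that higher criticism and Berk–Jones have efficiency zero in an open part of the phase diagram.

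## 1. Background

In sparse mixture detection, $X_1,\dots,X_n$ are i.i.d. from $P$ under the null and from $Q=(1-\varepsilon)P+\varepsilon P_1$ under the alternative. The main example is
$$P=N(0,1),\quad P_1=N(\mu,1),\quad \varepsilon=n^{-\beta},\quad \mu=\sqrt{2r\log n},\qquad 0<\beta<1,\ r>0. \tag{1}$$
The *risk* of a test is its false alarm probability plus its largest miss probability. The *exponent* of a probability is minus its logarithm.

**Consistency.** Ingster [9] found the detection boundary $r=\rho^*(\beta)$. It equals $(\beta-\frac12)_+$ for $\beta\le\frac34$ and $(1-\sqrt{1-\beta})^2$ otherwise. Higher criticism, Berk–Jones and related tests reach it without knowing the parameters [3, 10]. General mixtures are treated in [2, 11].

**Error exponents.** Ligo, Moustakides and Veeravalli [12] found the risk exponent of the oracle likelihood ratio test for weak and for strong signals. In (1) these are $r<\beta/3$ and $r>\beta$. In between they obtained a one-sided bound. They showed that the max test has the optimal miss exponent when $r>1$, with false alarm probability of order $(\log n)^{-1/2}$. They asked for a general theory and for adaptive tests that close the gap to the oracle.

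Mukherjee and Sen [15] studied the minimax problem with a fixed number of signals. Above the boundary, they found its exponent for $r>\beta>1/2$ and in parts of the dense regime. They showed that an idealized higher criticism test and the max test are suboptimal, and asked whether a sparsity-agnostic method can be optimal. The recent paper [4] still describes the results of [12, 15] as partial.

**Universal tests.** Hoeffding's test [8] attains the optimal exponents against fixed alternatives on a finite alphabet; see [20] for general alphabets. For combining p-values there is no uniformly most powerful rule [1]. Fisher's rule is Bahadur optimal when the number of p-values is fixed [13], but it does not detect sparse mixtures at the boundary.

**The statistic.** Our statistic is the log-likelihood of Grenander's estimator [5]. Scholz [16] proposed a related statistic for combining p-values, and Woodroofe and Sun [19] studied a penalized version. Null central limit theorems are in [6, 7]. The optimality theory below is, to my knowledge, new.

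## 2. Results

The letters $c,C$ denote positive absolute constants that may change from line to line.

### 2.1 Combining p-values

Let $P_0$ be the uniform law on $(0,1]^n$, and write $u_{(1)}\le\dots\le u_{(n)}$ for the ordered coordinates of $u$. A rejection region $A$ is **monotone symmetric** if $u\in A$ and $v_{(i)}\le u_{(i)}$ for all $i$ imply $v\in A$. Examples are the rules of Fisher, Stouffer, Tippett and Simes, and one-sided higher criticism and Berk–Jones. The smallest level at which any such test can reject $u$ is
$$V(u)=P_0\big(U_{(i)}\le u_{(i)}\text{ for all }i\big).$$

Define
$$G(u)=\sup_f\sum_{i=1}^n\log f(u_i),$$
where $f$ ranges over the nonincreasing probability densities on $(0,1]$. Let $d_1\le\dots\le d_n$ be the slopes of the greatest convex minorant of the points $(i,nu_{(i)})$, $0\le i\le n$, with $u_{(0)}=0$. Grenander's theorem [5] gives
$$G(u)=-\sum_i\log d_i. \tag{2}$$
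Thus $G$ can be computed in linear time after sorting. The **$G$-test** of level $e^{-a}$ rejects when $G\ge g_a$, where $g_a$ is the least $g$ with $P_0(G\ge g)\le e^{-a}$. Put
$$\ell=2+\log n,\qquad R(t)=\ell+\ell^{2/3}t^{1/3}+t^{1/2}.$$

**Theorem 1.** *For every $n$ the following hold.*

*(a) For every $u$, $\;G(u)\le-\log V(u)\le G(u)+CR(G(u))$.*

*(b) $P_0(G\ge t)\le e^{-t+CR(t)}$ for all $t\ge0$, and $P_0(G\ge t)\ge e^{-t+cR(t)}$ for $C\ell\le t\le n$.*

*(c) For every $a>0$, the $G$-test of level $e^{-a}$ rejects whenever some monotone symmetric test of level $e^{-a-CR(a)}$ rejects.*

*(d) For $C\ell\le a\le n/2$, no test of level $e^{-a}$ has the property in (c) with $cR(a)$ in place of $CR(a)$.*

The proof also shows that $\exp\{-(\sqrt G-\sqrt\ell)_+^2\}$ is a valid p-value. Because (c) holds pointwise, it needs no assumption on the alternative.

**Corollary 2.** *Let the alternative be any family of joint laws of the p-values. If a monotone symmetric test has risk at most $e^{-\mathcal E}$, with $\mathcal E\ge0$, then the $G$-test with a threshold depending only on $n$ and $\mathcal E$ has risk at most $e^{-\mathcal E+CR(\mathcal E)}$.*

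The exponent is therefore preserved when $\mathcal E\gg\log n$. The threshold must depend on $\mathcal E$, since the risk of a test is at least its false alarm probability.

### 2.2 Arbitrary sparse mixtures

Let $P_1\ll P$ on any measurable space, with $P_1\ne P$ and $0<\varepsilon\le1/2$. Put $L=dQ/dP$ and
$$h=n\mathbb E_P(\sqrt L-1)^2,\qquad K(s)=-n\log\mathbb E_PL^s,\qquad K^*=\max_{[0,1]}K,$$
$$b(a)=\sup_{0<s\le1}\frac{K(s)-(1-s)a}{s}.$$
Let $B^*(a)$ be the best miss exponent at level $e^{-a}$, and $\mathcal E^*$ the best risk exponent, when $Q$ is known.

**Theorem 3.** *(a) We have $h/2\le K^*\le b(0)\le Ch$ and, for all $a\ge1$,*
$$0\le B^*(a)-b(a)\le C(1+\sqrt h),\qquad 0\le\mathcal E^*-K^*\le C(1+\sqrt h).$$

*(b) Suppose $L$ is a nondecreasing function of a known real statistic $T$. Apply the $G$-test of level $e^{-a}$ to the p-values $u_i=P\{x:T(x)\ge T(X_i)\}$. For all $a\ge1$, its miss exponent satisfies*
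$$B_G(a)\ge B^*(a)-C(1+\sqrt{h\ell}).$$
*At a suitable threshold, its risk exponent is at least $K^*-CR(K^*)$.*

So when $h\gg\log n$, the $G$-test matches the oracle to within $o(h)$ at all levels $e^{-a}\le1/e$. It uses neither $\varepsilon$ nor $P_1$.

### 2.3 The Gaussian model

Put $\kappa=(\beta+r)/(2r)$. Define $N$ and $k(s)$ for $0<s<1$ by the table, where $\mathrm B$ is the beta function. Let $k^*=\sup k$.

| Regime | $N$ | $k(s)$ |
|---|---|---|
| $r<\beta/3$ | $n^{1-2\beta+2r}$ | $s(1-s)/2$ |
| $r=\beta/3$ | $n^{1-2\beta+2r}$ | $s(1-s)/4$ |
| $\beta/3<r<\beta$ | $\dfrac{n^{1-(\beta+r)^2/(4r)}}{\sqrt{4\pi r\log n}}$ | $\dfrac{s(1-s)\,\mathrm B(2-\kappa,\kappa-s)}{\kappa(\kappa-1)}$ |
| $r=\beta$ | $n^{1-\beta}$ | $s/2$ |
| $r>\beta$ | $n^{1-\beta}$ | $s$ |

**Theorem 4.** *Fix $\beta$ and $r>\rho^*(\beta)$.*

*(a) In model (1), $\mathcal E^*\sim k^*N$, and $B^*(a)\sim k'(0+)N$ for fixed $a\ge1$. The $G$-test attains both. If $r<\beta$, both error exponents of the oracle test with log-likelihood threshold zero are asymptotic to $k^*N$.*

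*(b) Let $X\sim N(\theta,I_n)$. Test $\theta=0$ against the vectors with $j=\lfloor n^{1-\beta}\rfloor$ nonzero entries, each at least $\mu$ in absolute value. If $r<\beta$, the minimax risk exponent is asymptotic to $2^{1-\min(\kappa,2)}k^*N$.*

*(c) In the problem of (b) with arbitrary $j$ and $\mu$, the $G$-test on two-sided p-values, with the threshold of Corollary 2, attains the minimax exponent whenever that exponent is $\gg\log n$.*

Part (c) answers the adaptivity question of [15] in the Gaussian sequence model, equivalently for orthogonal designs.

### 2.4 Limits of adaptation

**Theorem 5.** *(a) Let $\mathcal E_n\to\infty$ with $\mathcal E_n\le M\log n$. There are families of sparse mixtures with uniform null and nonincreasing densities such that every member has oracle risk exponent $(1+o(1))\mathcal E_n$, but for large $n$ every test has risk at least $e^{-(1-\delta)\mathcal E_n}$ over the family. Here $\delta=\delta(M)>0$.*

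*(b) In model (1), let $\rho^*(\beta)<r\le\beta/3$. Suppose a rejection region is a union of at most $2n$ events, each determined by a single count $\#\{i:X_i\ge x\}$. Then its risk exponent is $O(\mathcal E^*/\sqrt{\log n})$.*

Part (b) covers higher criticism, Berk–Jones, the supremum tests of [10], Simes' test and the max test, with any thresholds.

### 2.5 An unknown ordering

Let $\mathcal T$ be a class of real statistics that induces at most $m^d$ weak orderings on any $m\ge2$ points, where $d\ge1$. We assume that suprema over $\mathcal T$ are measurable. A vector space of dimension $D$ qualifies with $d=2D$, because $H$ linear forms on $\mathbb R^D$ have at most $(2H+1)^D$ sign patterns. This covers exponential families, including multivariate Gaussian signals with unknown mean and covariance.

**Theorem 6.** *There is a randomized test of level $e^{-a}$, depending only on $P,\mathcal T,n,a$, with the following property. Suppose $L$ is a nondecreasing function of some $T\in\mathcal T$, $h\gg d\log n$, and $1\le a=O(h)$. Then its miss exponent is $B^*(a)-o(h)$.*

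**Scope.** The constants are not optimized. Theorem 5(a) concerns the whole monotone class, so the threshold may be below $\log n$ for small parametric families. The test in Theorem 6 is not meant to be practical.

## 3. The null distribution: proof of Theorem 1(b)

By (2), $G(\gamma u)=G(u)+n\log(1/\gamma)$ for $0<\gamma\le1$. This dilation multiplies volume by $\gamma^n$. Hence
$$\eta(t):=t+\log P_0(G\ge t)\ \text{ is nondecreasing, and }\eta(0)=0. \tag{3}$$
In particular $G$ has no atoms, so $g_a$ is well defined.

**Reduction to a random walk.** Write $U_{(i)}=S_i/S_{n+1}$, where $S$ has i.i.d. standard exponential steps. Let $e_1,\dots,e_n$ be the slopes of the convex minorant of $(i,S_i)_{0\le i\le n}$. Put
$$\psi(x)=x-1-\log x,\qquad H=\sum_i\psi(e_i).$$
We have $G=-\sum\log e_i+n\log(S_{n+1}/n)$ and $\sum e_i=S_n$. Therefore
$$H-n\psi(S_n/n)\le G\le H+(S_{n+1}-S_n).$$
The left side equals $-\sum\log(ne_i/S_n)$, which is independent of $S_n$.

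For $\theta\ge1$ set
$$\lambda=1-1/\theta,\qquad M=\mathbb Ee^{\lambda H},\qquad m_k=\mathbb Ee^{\lambda k\psi(S_k/k)}.$$
Then
$$M/m_n\le\mathbb Ee^{\lambda G}\le\theta M. \tag{4}$$

We compute $M$ by the face decomposition of [7, 18]. Given consecutive blocks are the faces of the minorant exactly when the walk stays above its chord on each block and the chord slopes increase. Almost surely, exactly one cyclic shift of a block's increments stays above the chord. So, given the block sums, the first condition has probability $\prod1/k_i$, where the $k_i$ are the block lengths. Symmetrizing over the order of the blocks removes the second condition and gives
$$M=\sum_{j}\frac1{j!}\sum_{k_1+\dots+k_j=n}\prod_{i}\frac{m_{k_i}}{k_i}=[z^n]\exp\Big(\sum_k\frac{m_kz^k}k\Big). \tag{5}$$

A gamma integral gives $m_k=\theta\rho(k/\theta)/\rho(k)$, where $\rho(x)=\Gamma(x+1)e^xx^{-x}$. The function $\rho$ is increasing, since $(\log\Gamma)'(x+1)>\log x$. By Stirling's formula, $\rho(x)\asymp1+\sqrt x$. Thus
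$$1\le m_k\le\theta,\qquad m_k\asymp\sqrt\theta+\theta/\sqrt k. \tag{6}$$

**Upper bound.** Let $F(\theta)=\ell\sqrt\theta+\theta$. By (5), $M\le\exp(\sum_{k\le n}m_k/k)$. Hence $\log\mathbb Ee^{\lambda G}\le CF(\theta)$. For $t\ge\ell$ let $\theta_t=\min\{(t/\ell)^{2/3},\sqrt t\}$. Then
$$F(\theta_t)\asymp t/\theta_t\asymp R(t).$$
Markov's inequality gives $\eta(t)\le t/\theta_t+CF(\theta_t)\le CR(t)$. For $t<\ell$ this bound is trivial.

Using only $m_k\le\theta$ in (5) gives
$$\mathbb Ee^{\lambda G}\le\theta\prod_{j\le n}\Big(1+\frac{\theta-1}j\Big)\le e^{(\theta-1)\ell}.$$
Taking $\theta=\sqrt{t/\ell}$ yields $P_0(G\ge t)\le e^{-(\sqrt t-\sqrt\ell)^2}$ for $t\ge\ell$. This is the closed-form p-value stated after Theorem 1.

**Lower bound.** Let $\theta_0\le\theta\le\sqrt n$, where $\theta_0$ is a large constant. By (6), some integer $v\asymp\sqrt\theta$ with $2\le v\le\sqrt\theta$ is at most every $m_k$. So (5) gives
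$$M\ge\binom{n+v-1}{v-1}\ge(n/v)^{v-1}\ge e^{c\ell\sqrt\theta}.$$
Using instead $m_k\ge1$ for $k\ge2$, and $c\theta\le m_1\le n/2$, gives
$$M\ge\sum_{j\le n}\frac{(m_1-1)^j}{j!}\ge\tfrac12e^{m_1-1}\ge e^{c\theta}.$$
By (4), $\log\mathbb Ee^{\lambda G}\ge cF(\theta)-\log\theta$.

Now take $\theta=\delta\theta_t$ with $\delta$ a small constant. Since $R(x)/x$ decreases, for $x\ge t$ we have $\eta(x)\le Cx/\theta_t\le x/(2\theta)$. Together with (3), this gives
$$\mathbb Ee^{\lambda G}=1+\lambda\int_0^\infty e^{\eta(x)-x/\theta}dx\le1+\theta e^{\eta(t)}+2\theta\le4\theta e^{\eta(t)}.$$
If $C\ell\le t\le n$, then $\theta_0\le\theta\le\sqrt n$. Therefore $\eta(t)\ge cF(\theta)-\log(4\theta^2)\ge cR(t)$. ∎

## 4. Pointwise domination: proof of Theorem 1(a), (c), (d)

Let $f$ be a nonincreasing density. On the event defining $V(u)$ we have $\prod f(U_i)\ge\prod f(u_i)$. Markov's inequality gives $V\le e^{-G}$.

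For the reverse bound, we confine a random walk to a tube whose width adapts to the data. Tube estimates of this general kind go back to Mogulskii [14].

**Step 1: a Poisson walk.** Put $w_i=-\log d_i$ and $\Delta_i=w_i-w_{i+1}\ge0$. Since $\sum d_i\le n$,
$$\sum_i\psi(d_i)\le G,\qquad\psi(d_i)=e^{-w_i}-1+w_i\ge e^{-1}\min(w_i^2,|w_i|). \tag{7}$$

Let $y_i=(d_1+\dots+d_i)/n$, so that $y_i\le u_{(i)}$. Let $\nu_i$ count the uniform points in $(y_{i-1},y_i]$, and put $Z_i=\nu_1+\dots+\nu_i-i$. If all $Z_i\ge0$, then $Z_n=0$ and $U_{(i)}\le u_{(i)}$ for every $i$. A count vector with $Z_n=0$ has probability
$$n!\prod_i\frac{(d_i/n)^{\nu_i}}{\nu_i!}\ \ge\ e^{-\sum\nu_iw_i}\prod_i\frac{e^{-1}}{\nu_i!}.$$
Summation by parts gives $\sum\nu_iw_i=G+\sum_{i<n}\Delta_iZ_i$. Consequently
$$V\ge e^{-G}\,\mathbb E\Big[e^{-\sum_{i<n}\Delta_iZ_i};\ Z_i\ge0\text{ for all }i,\ Z_n=0\Big], \tag{8}$$
where $Z$ now has i.i.d. steps distributed as $\mathrm{Poisson}(1)-1$.

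**Step 2: blocks.** Call an integer $D\ge1$ *admissible at $i$* if
$$[i-D,i+D]\subset[1,n-1]\quad\text{and}\quad\sqrt D\sum_{|j-i|\le D}\Delta_j\le1.$$
Declare $0$ admissible everywhere. For $0\le i\le n$, let $D(i)$ be the largest admissible value. If $D\ge1$ is admissible at $i$, then $D-1$ is admissible at $i\pm1$. So $D(\cdot)$ is 1-Lipschitz.

Set $p_0=0$ and
$$k_j=\max\{1,\lfloor D(p_j)/2\rfloor\},\qquad p_{j+1}=p_j+k_j.$$
The sequence reaches $p_m=n$ exactly, and the first and last blocks have length 1. The Lipschitz property gives
$$k_j\le1+D(i)\le5k_j\qquad(p_j\le i\le p_{j+1}).$$
Hence adjacent block lengths differ by a factor of at most 5, and
$$m\le5\sum_{i=0}^n\frac1{1+D(i)}. \tag{9}$$

**Step 3: each block costs a constant.** Define target sets $T_0=T_m=\{0\}$. For $0<j<m$, let $\bar k=\min(k_{j-1},k_j)$. Put $T_j=\{0\}$ if $\bar k=1$, and $T_j=\mathbb Z\cap[\frac12\sqrt{\bar k},\sqrt{\bar k}]$ otherwise. These sets are nonempty.

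We claim that from any point of $T_j$, with probability at least $c$, the walk stays in $[0,2\sqrt{k_j}]$ for $k_j$ steps and ends in $T_{j+1}$.

- For large $k_j$, divide by $\sqrt{k_j}$. The starting point lies in $[1/\sqrt{20},1]$, and the target interval is $[x/2,x]$ with $x\in[1/\sqrt5,1]$. The claim follows from Donsker's theorem and compactness.
- For bounded $k_j$ there are finitely many cases. Each has positive probability, because every integer step $\ge-1$ is possible and the starting point is at most $k_j$.

By the Markov property, the walk does this on all blocks with probability at least $c^m$. On that event, $Z$ vanishes at both ends of every block of length 1. On a longer block, admissibility gives
$$\sum_{i=p_j}^{p_{j+1}}\Delta_iZ_i\le2\sqrt{k_j/D(p_j)}\le2.$$
So (8) yields
$$-\log V\le G+Cm. \tag{10}$$

**Step 4: counting the blocks.** Let $D$ range over the powers of two up to $n$. Call an index window $\{i-D,\dots,i+D+1\}\subset[1,n]$ *steep* if $w$ drops across it by more than $D^{-1/2}$. Let $M_D$ be the size of a maximal disjoint family of steep windows.

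If $D(i)<D$, then either $i$ is one of at most $2D+2$ indices near the ends, or its window is steep and meets a chosen window. Thus $\#\{i:D(i)<D\}\le7D(M_D+1)$. By (9),
$$m\le C\sum_D\frac{\#\{i:D(i)<D\}}D\le C\ell+C\sum_{D:\,M_D\ge4}M_D. \tag{11}$$

When $M_D\ge4$, let $q_D$ be the largest power of two not exceeding $M_D/4$. Consider the first $4q_D$ chosen windows. If $w\ge0$ at the end of window $2q_D$, then $w\ge q_D/\sqrt D$ on the first $q_D$ windows. Otherwise $w\le-q_D/\sqrt D$ on the last $q_D$ of them. In both cases at least $x=q_DD$ indices satisfy $|w_i|\ge q_D/\sqrt D$.

Let $\psi_1^*\ge\psi_2^*\ge\cdots$ be the values $\psi(d_i)$ in decreasing order. By (7),
$$\min(q_D^3,\ q_D^2\sqrt D)\le e\,x\psi^*_x\le eG,\qquad\sum_{x\text{ a power of }2}x\psi_x^*\le2G. \tag{12}$$
There are two kinds of scales.

- If $q_D>\sqrt D$, then $q_D\le\sqrt{eG}\,D^{-1/4}$. These $q_D$ sum to at most $C\sqrt G$.
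- If $q_D\le\sqrt D$, then $q_D^3\le ex\psi_x^*$. Scales with the same $x$ have distinct powers of two as their $q_D$, so their cubes sum to at most $\frac87ex\psi_x^*$. Summing over $x$ gives $\sum q_D^3\le CG$. There are $O(\ell)$ scales, so Hölder's inequality gives $\sum q_D\le C\ell^{2/3}G^{1/3}$.

Since $M_D<8q_D$, (11) gives $m\le CR(G)$. With (10), this proves (a).

**Proof of (c).** Let $u$ lie in a monotone symmetric region of level $e^{-t}$. Then $V(u)\le e^{-t}$. By (a), $G(u)\ge t':=t-CR(t)$. By (b),
$$P_0(G\ge t')\le e^{-t+C_1R(t)} \tag{13}$$
for an absolute constant $C_1$. Take $t=a+C_2R(a)$ with $C_2\ge1$. Then $R(t)\le3\sqrt{C_2}\,R(a)$. For $C_2$ large, the right side of (13) is at most $e^{-a}$, so $t'\ge g_a$.

**Proof of (d).** Let $t=a+c'R(a)$ with $c'$ small, so that $t\le n$. If $G(u)\ge t$, then $V(u)\le e^{-t}$, so some monotone symmetric test of level $e^{-t}$ rejects $u$. A test with the stated property must therefore reject on $\{G\ge t\}$. By (b), its false alarm probability is at least $e^{-t+cR(t)}>e^{-a}$. ∎

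Corollary 2 follows from (13) with $t=\mathcal E$.

## 5. Proof of Theorem 3

**Basic estimates.** Let $\Lambda=\sum\log L(X_i)$, and let $W_s$ have density $e^{s\Lambda+K(s)}$ with respect to $P^n$. For $0\le s<1$, the mean of $\Lambda$ under $W_s$ is $-K'(s)$ and its variance is $\sigma_s^2=-K''(s)$.

For $x\ge1/2$ we have
$$x-1-\log x\le C(\sqrt x-1)^2,\qquad x^s\log^2x\le\frac{C(\sqrt x-1)^2}{(1-s)^2}.$$
Since $L\ge1/2$, it follows that
$$b(0)=K'(0)\le Ch,\qquad(1-s)\sigma_s\le C\sqrt h. \tag{14}$$
Also $K$ is concave, vanishes at 0 and 1, and has $K(1/2)\ge h/2$. This proves the first chain of inequalities in (a).

By (14) and Taylor's formula, $b(a)\ge b(0)-Chs-a/s$ for $s\le1/2$. Take $s=\sqrt{a/h}$ when $a\le h/4$, and use $b\ge0$ otherwise. This gives $b(0)-b(a)\le C\sqrt{ah}$. As $b$ is convex and nonincreasing, $|b'(a)|\le C\sqrt{h/a}$ almost everywhere. Hence
$$0\le b(a)-b(a')\le C\sqrt h\,(\sqrt{a'}-\sqrt a)\qquad(a\le a'). \tag{15}$$

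**Achievability.** Markov's inequality gives
$$P^n(\Lambda\ge\tau)\le e^{-K(s)-s\tau},\qquad Q^n(\Lambda<\tau)\le e^{-K(s)+(1-s)\tau}. \tag{16}$$
Taking $\tau=(a-K(s))/s$ gives $B^*(a)\ge b(a)$. The optimal risk is $\mathbb E_{P^n}\min(1,e^\Lambda)\le e^{-K^*}$.

**Converse.** We use the tilting argument of [17]. Put $a_s=K-sK'$ and $b_s=K+(1-s)K'$. By Chebyshev's inequality, $W_s(|\Lambda+K'|\le2\sigma_s)\ge3/4$. So any test with false alarm probability $\alpha_0$ and miss probability $\alpha_1$ satisfies
$$\tfrac34\le\alpha_0e^{a_s+2s\sigma_s}+\alpha_1e^{b_s+2(1-s)\sigma_s}.$$
Let $\gamma(s)=a_s+2s\sigma_s+1$. This function is continuous on $[0,1)$, with $\gamma(0)=1$. By (14),
$$\gamma(s)\le a\quad\Longrightarrow\quad B^*(a)\le b_s+C(1+\sqrt h). \tag{17}$$

If $\gamma(s)\le a$ for all $s<1$, let $s\to1$. Then $b_s\le K(s)+(1-s)K'(0)\to0$, and we are done. Otherwise choose $s$ with $\gamma(s)=a$.

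- If $s\ge1/(2+\sqrt h)$, then $b(a)\ge b_s-\frac{1-s}s(2s\sigma_s+1)\ge b_s-C(1+\sqrt h)$.
- If $s<1/(2+\sqrt h)$, then $a_s=\int_0^st\sigma_t^2\,dt\le C$, so $a\le C$. By concavity and (15), $b_s\le b(0)\le b(a)+C\sqrt h$.

In both cases (17) gives the upper bound on $B^*$. The upper bound on $\mathcal E^*$ follows by taking $a=K^*+1$, since $b(K^*)\le K^*$.

**Adaptation.** The $u_i$ are independent and stochastically at least uniform under the null, so the $G$-test has the stated level. Let
$$L^*(v)=\sup\{y:P(L\ge y)\ge v\}.$$
This function is nonincreasing, and $L^*(U)$ has the null law of $L$. Almost surely $L^*(u_i)\ge L(X_i)$, because $P\{x:L(x)\ge L(X_i)\}\ge u_i$.

The region $\{v:\sum\log L^*(v_i)\ge\tau\}$ is thus monotone symmetric and has measure $P^n(\Lambda\ge\tau)$. It contains $u$ whenever $\Lambda\ge\tau$. Theorem 1(c) and (16) give
$$B_G(a)\ge b(a+CR(a)).$$
Now use (15) and $\sqrt{a+CR(a)}-\sqrt a\le C\sqrt\ell$. The statement about the risk follows from (13) and (16) with $\tau=0$. ∎

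## 6. Proof of Theorem 4

Let $\varphi_s(z)=1+sz-(1+z)^s$. Then $K(s)=-n\log(1-\mathbb E\varphi_s(L-1))$. For fixed $\gamma>0$, put
$$Y=\gamma n^{-\beta}e^{\mu X-\mu^2/2}=\gamma e^{\mu(X-\kappa\mu)},\qquad X\sim N(0,1).$$
Let $\bar\kappa$ be the point of $[1,2]$ nearest to $\kappa$. We claim that for fixed $0<s<1$,
$$n\,\mathbb E\varphi_s(Y)\sim\gamma^{\bar\kappa}k(s)N. \tag{18}$$

*Case $\kappa\ge2$.* Change measure to write
$$\mathbb E\varphi_s(Y)=\gamma^2n^{2r-2\beta}\,\mathbb E_{N(2\mu,1)}[\varphi_s(Y)/Y^2].$$
The ratio is bounded, with limits $s(1-s)/2$ at 0 and 0 at infinity. Under $N(2\mu,1)$, $Y\to0$ in probability if $\kappa>2$. If $\kappa=2$, then $Y$ tends to 0 or to infinity with probability $1/2$ each.

*Case $\kappa\le1$.* Argue in the same way with
$$\mathbb E\varphi_s(Y)=\gamma n^{-\beta}\,\mathbb E_{N(\mu,1)}[\varphi_s(Y)/Y].$$
This ratio is bounded, with limits 0 at 0 and $s$ at infinity.

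*Case $1<\kappa<2$.* The substitution $x=\kappa\mu+\mu^{-1}\log y$ gives
$$n\,\mathbb E\varphi_s(Y)=N\int_0^\infty\varphi_s(\gamma y)\,y^{-\kappa-1}e^{-(\log y)^2/(2\mu^2)}\,dy.$$
Since $\varphi_s(y)\le\min(y,y^2)$, dominated convergence applies. After two integrations by parts, the limit of the integral is
$$\gamma^\kappa\,\frac{s(1-s)}{\kappa(\kappa-1)}\int_0^\infty y^{1-\kappa}(1+y)^{s-2}dy=\gamma^\kappa k(s).$$
This proves (18).

On $[-1/2,\infty)$ we have $0\le\varphi_s''\le1$, so $(\varphi_s')^2\le2\varphi_s$ and $\sqrt{\varphi_s}$ is Lipschitz. Changing $Y$ by $O(n^{-\beta})$ therefore changes $(\mathbb E\varphi_s(Y))^{1/2}$ by $O(n^{-\beta})$. This is negligible, because $n^{1-2\beta}=o(N)$.

**(a)** Here $L-1=Y-\varepsilon$ with $\gamma=1$. So $K(s)/N\to k(s)$, and $h\asymp N$. As $r>\rho^*(\beta)$, $N$ exceeds a positive power of $n$.

Concavity makes the convergence locally uniform on $(0,1)$. It also gives $K(s)\le K(1-\delta)/(1-\delta)$ for $s\ge1-\delta$, and a similar bound near 0. Hence $K^*\sim k^*N$. By (14), $0\le K'(0)-K(\delta)/\delta\le C\delta h$ for small $\delta$, so $b(0)\sim k'(0+)N$. Theorem 3 and (15) now give the exponents and their attainment by $G$.

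Let $r<\beta$, and let $a_0,a_1$ be the false alarm and miss exponents at threshold zero. Both are at least $K^*$ by (16). Also $a_1\le b(a_0)+o(N)\le K^*+o(N)$. If $a_0\ge(1+\delta)K^*$ along a subsequence, then
$$b(a_0)\le K^*-\inf_s\,[K^*-K(s)+\delta(1-s)K^*].$$
The infimum is of order $N$, because $k(1-)=0$. This contradicts $a_1\ge K^*$.

**(c)** Put the uniform prior on vectors with $j$ entries equal to $\pm\mu$ and the others zero. The likelihood ratio is proportional to $\sum_{|S|=j}\prod_{i\in S}\cosh(\mu X_i)$. So the Bayes test is monotone symmetric in the two-sided p-values.

The miss probability of any such test is symmetric and nonincreasing in the $|\theta_i|$. The Bayes test is therefore minimax, and Corollary 2 applies.

**(b)** Consider the mixture with $P_1=\frac12N(\mu,1)+\frac12N(-\mu,1)$ and $\varepsilon=\gamma n^{-\beta}$. Let $\mathcal R(\gamma)$ be its optimal risk. We have
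$$L-1=Y_++Y_--\varepsilon,\qquad Y_\pm=\tfrac\gamma2e^{\mu(\pm X-\kappa\mu)},\qquad\min(Y_+,Y_-)\le\varepsilon.$$
Thus $L-1$ is within $\varepsilon$ of $\max(Y_+,Y_-)$, and $\mathbb E\varphi_s(\max(Y_+,Y_-))=2\mathbb E\varphi_s(Y_+)+O(\varepsilon^2)$. As in (a),
$$-\log\mathcal R(\gamma)\sim2(\gamma/2)^{\bar\kappa}k^*N.$$

Let $\mathcal R_j$ be the minimax risk. Apply the optimal test for each problem to the other, and condition on the number of signals. Both tests are monotone symmetric, so for large $n$,
$$\mathcal R(1+\delta)-\mathbb P\big(\mathrm{Bin}(n,(1+\delta)n^{-\beta})<j\big)\le\mathcal R_j\le2\mathcal R(1-\delta).$$
The binomial probability has exponent of order $n^{1-\beta}$, while $N=o(n^{1-\beta})$ for $r<\beta$. Let $n\to\infty$ and then $\delta\to0$. ∎

## 7. Proof of Theorem 5

**(a)** Write $\mathcal E=\mathcal E_n$, and set
$$m=\lfloor\min(\mathcal E,\tfrac1{20}\log n)\rfloor,\qquad\tau^2=0.8\,\mathcal E/m.$$
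Then $0.8\le\tau^2=O_M(1)$. Take consecutive intervals $I_1,\dots,I_{2m}$ starting at 0, with lengths $\lambda_j=9^jn^{-1/2}\le n^{-1/4}$.

For $\omega\in\{0,1\}^m$, let $(\theta_{2i-1},\theta_{2i})$ be $(\tau,3\tau)$ or $(3\tau,\tau)$ according to $\omega_i$. Define
$$g_\omega=\sum_j\frac{\theta_j}{\sqrt{n\lambda_j}}\mathbf 1_{I_j},\qquad\varepsilon_\omega=\int g_\omega=O(n^{-5/8}),\qquad L_\omega=1-\varepsilon_\omega+g_\omega.$$
Each $L_\omega$ is the nonincreasing density of a sparse mixture $Q_\omega$. Uniformly in $\omega$,
$$\|L_\omega-1\|_\infty\to0,\qquad n\int(L_\omega-1)^2=8\mathcal E+o(1).$$
So $K(s)\sim4s(1-s)\mathcal E$ uniformly. By Theorem 3, each oracle risk exponent is $(1+o(1))\mathcal E$.

Suppose that for infinitely many $n$ some test has risk at most $e^{-(1-\delta)\mathcal E}$, where $0<\delta<1/2$. Let $W_\omega$ be the $n$-fold product of the density $1+t(L_\omega-1)$, with $t=\frac12+\delta$.

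Under $W_\omega$, the variable $\log(dW_\omega/dQ_\omega^n)$ has mean $((1-2\delta)^2+o(1))\mathcal E$ and variance $O(\mathcal E)$. By Chebyshev's inequality and a change of measure, the test rejects under $W_\omega$ with probability $1-o(1)$, uniformly in $\omega$.

Let $\omega$ be uniform, let $\bar W$ be the average of the $W_\omega$, and let $I$ be the mutual information between $\omega$ and the data. The data processing inequality gives
$$(1-\delta-o(1))\mathcal E\le\mathrm{KL}(\bar W\|P_0)=\mathbb E_\omega\mathrm{KL}(W_\omega\|P_0)-I=((1+2\delta)^2+o(1))\mathcal E-I. \tag{19}$$

Under $W_\omega$, center the count in $I_{2i}$ by $n\lambda_{2i}$ and divide by $\sqrt{n\lambda_{2i}}$. The result is asymptotically $N(t\theta_{2i},1)$, uniformly in $i$ and $\omega$. The two possible means differ by at least $\tau$. So this count carries information at least $c$ about $\omega_i$.

The $\omega_i$ are independent, hence $I\ge cm\ge c_M\mathcal E$ for some $c_M>0$. This contradicts (19) when $\delta$ is small.

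**(b)** Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. The $\chi^2$-divergence of the alternative law of $\mathbf 1\{X\ge x\}$ from its null law is $\varepsilon^2J(x)$, where
$$J(x)=\frac{(\bar\Phi(x-\mu)-\bar\Phi(x))^2}{\Phi(x)\bar\Phi(x)}.$$
For large $n$, the standard Gaussian tail bounds give:

- $J(x)\le1$ for $x\le0$;
- $J(x)\le C\mu\,e^{x^2/2-(x-\mu)_+^2}\le C\mu\,e^{7\mu^2/8}$ for $0\le x\le3\mu/2$;
- $J(x)\le Cx^{-1}e^{\mu^2-(x-2\mu)^2/2}$ for $x\ge3\mu/2$.

So $n\varepsilon^2\sup J\le CN/\mu$. By Cauchy–Schwarz, an event $A$ determined by one count satisfies $Q^n(A)\le P^n(A)^{1/2}e^{CN/\mu}$.

A test of the stated form with false alarm probability $\alpha$ therefore has power at most $2n\sqrt\alpha\,e^{CN/\mu}$. If its risk is below $1/2$, then $\alpha\ge(4n)^{-2}e^{-2CN/\mu}$. Since $\mathcal E^*\asymp N$ and $N$ is a positive power of $n$, the claim follows. ∎

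## 8. Proof of Theorem 6

Draw $n^8$ auxiliary points from $P$ and pool them with the data, for a total of $m$ points. For $T\in\mathcal T$, let $v_i^T$ be the fraction of pooled points $x$ with $T(x)\ge T(X_i)$. Reject if
$$\sup_{T\in\mathcal T}G(v^T)\ge g_{a'},\qquad a'=a+\log(2m^d).$$

**Level.** Under the null, condition on the pooled points but not on which of them are the data. Fix one weak ordering and break its ties, which can only increase $G$.

The ranks of the data then form a uniformly random injection of $[n]$ into $[m]$. This is the law of $(\lceil mU_i\rceil)_i$ conditioned on distinctness, an event of probability at least $1/2$. Since $\lceil mU_i\rceil/m\ge U_i$, this ordering causes rejection with probability at most $2e^{-a'}$. A union bound over at most $m^d$ orderings gives level $e^{-a}$.

**Power.** Fix a $T$ of which $L$ is a nondecreasing function, and let $u_i$ and $L^*$ be as in Theorem 3 and its proof. Put $\zeta=n^{-3}$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $v_i^T\le u_i+\zeta$ for all $i$, except with probability $2e^{-n^2/2}$. This is negligible, since $h\le2n$.

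Let $L'=\min(L,n)$. Define $\tilde L(v)=n$ for $v\le\zeta$, and $\tilde L(v)=\min(L^*(v-\zeta),n)$ otherwise. Outside the exceptional event, $\tilde L(v_i^T)\ge L'(X_i)$.

Fix $0<\delta<1$ and let $0<s\le1-\delta$. Since $\int\tilde L^s\le\mathbb E_PL^s+n^{-2}$, the monotone symmetric region $\{v:\sum\log\tilde L(v_i)\ge\tau\}$ has measure at most $e^{1-K(s)-s\tau}$. Choose
$$\tau=\frac{a''-K(s)}s,\qquad a''=a'+CR(a')+1=a+o(h).$$
By Theorem 1(c), outside the exceptional event the test rejects whenever $\sum\log L'(X_i)\ge\tau$.

For $n\ge4$ we have $\mathbb E_P[L;L>n]\le4h/n$. Hence $\mathbb E_Q(L')^{s-1}\le\mathbb E_PL^s+4n^{-\delta}h/n$. Markov's inequality gives
$$-\log Q^n\Big(\sum\log L'(X_i)<\tau\Big)\ge\frac{K(s)-(1-s)a''}s-8n^{-\delta}h.$$

Because $K(s)/s$ is nonincreasing, restricting the supremum in $b(a'')$ to $s\le1-\delta$ loses at most $\delta a''/(1-\delta)$. By (15) and Theorem 3(a), $b(a'')=B^*(a)-o(h)$. Since $a''=O(h)$, letting $n\to\infty$ and then $\delta\to0$ completes the proof. ∎
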